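\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\N}{\mathbf N}
\newcommand{\D}{\mathbf D}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Block Regularization Criterion for the Kepler Problem on Surfaces of Revolution with Positive Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kepler collisions on a spherical surface of revolution with constant curvature and total angle $2\pi\beta$ at the poles. Santoprete proved that they are block regularizable exactly when $2/\beta$ is an integer. We give a short, self-contained proof. A complex function $Z$ on phase space rotates uniformly along each orbit, and the map across the block adds $-(2/\beta)\Arg Z$ to the longitude. The collision orbits are those on the branch cut of $\Arg$, so the criterion is the condition that the power $Z^{2/\beta}$ be single valued.

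\medskip
\noindent\emph{Key words:} Block regularization, Kepler problem, constant curvature, Runge--Lenz vector
\end{abstract}

\section{Introduction}

The Kepler problem on the sphere, and on other surfaces of revolution of constant curvature, was already known to Serret and Darboux. We refer to \cite{AZ,S08} for its history and to \cite{CRS} for a modern treatment. As in the plane, a particle with zero angular momentum falls into the attracting center in finite time, and one asks whether its motion can be continued in a way that depends smoothly on the initial data.

On the round sphere this can be done by adapting the transformations of Levi-Civita and Moser \cite{GS,HS}. If the center is a conical point, the answer depends on the angle of the cone. A suitable framework is then Easton's block regularization \cite{E,CE}. One surrounds the singularity by a block and follows each orbit from its entrance to its exit. The singularity is regularizable if this correspondence extends smoothly to the orbits that end in collision. McGehee \cite{M} settled the question for homogeneous potentials in the plane; see also \cite{St}, and \cite{SS} for the logarithmic potential.

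Santoprete \cite{S09} treated the spherical surfaces of revolution with constant curvature. If $2\pi\beta$ is the total angle at the poles, his main theorem states that \emph{the collision singularity is block regularizable if and only if $\beta=2/m$ for a positive integer $m$}. His proof, the only one we know, extends the flow to a collision manifold, finds the rest points and connecting orbits there, and obtains the limiting deflection by following orbits near these connections. Runge--Lenz integrals then give the exit angle up to a multiple of $2\pi/\beta$, which is fixed by comparison with that limit. The argument also calls on a lemma of Wilson and Yorke, a theorem of Conley and Easton, and Conley's lemma that the choice of block does not matter.

Here we prove the same theorem, for all energies and with arbitrary blocks allowed, without a flow on the collision manifold and without these three results. After a change of time, a complex function $Z$ moves on a circle at constant speed, and along each non-radial orbit the block is a half-plane in the $Z$-plane. The passage through the block is therefore a circular arc from $Z$ to $\overline Z$. This gives the exit angle with no ambiguity, and both implications follow from the resulting formula.

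The ingredients are known. The linear equations of Section 2 are a form of the Clairaut--Binet equation, whose use in constant curvature is classical \cite{CRS}. The rotation of $Z$ expresses the conservation of the Runge--Lenz integrals of \cite{S09}. Raising a complex Runge--Lenz integral to a power to make it single valued is a device used on the flat cone in \cite{BKM}. The block, and the idea of comparing the two one-sided limits of the deflection, come from \cite{M,S09}. Our contribution is the direct computation of the map across the block in Lemma \ref{lem:map}, and the short route from it to the theorem.

Section 2 sets up the equations. In Section 3 we construct a block and compute the map across it. Section 4 contains the proof of the criterion, followed by the case of the south pole. In Section 5 we recover the application to orbifolds.

\section{Equations of Motion}

A spherical surface of revolution of constant curvature $K>0$ has, away from its poles, the metric
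\[
dr^2+f(r)^2d\theta^2,\qquad f(r)=\frac{\beta}{\sqrt K}\sin(\sqrt K\,r),\qquad 0<r<\frac{\pi}{\sqrt K},\quad \theta\in\R/2\pi\Z .
\]
The north pole is at $r=0$, and our $\beta>0$ is the $|\beta|$ of \cite{S09}. Surfaces of revolution in $\R^3$ have $\beta\le1$, but we shall not need this restriction. The function
\[
\rho=\frac{f'}{\beta^2f}=\frac{\sqrt K}{\beta^2}\cot(\sqrt K\,r)
\]
maps the interval of $r$ diffeomorphically onto $\R$, tends to $+\infty$ at the north pole, and satisfies
\begin{equation}\label{eq:rho}
-\frac{d\rho}{dr}=\frac1{f^2}=\beta^2\rho^2+\frac K{\beta^2}.
\end{equation}
The Kepler potential is $-\gamma\rho$, with $\gamma>0$. Writing $p$ and $c$ for the momenta conjugate to $r$ and $\theta$, a particle of unit mass has Hamiltonian
\[
H=\frac{p^2}2+\frac{c^2}{2f^2}-\gamma\rho .
\]
Thus $c$ is constant, $dr/dt=p$, $d\theta/dt=c/f^2$ and $dp/dt=(\beta^2c^2\rho-\gamma)/f^2$. We introduce a new time $s$ by $dt=f^2ds$, which does not change the oriented orbits. With a dot for $d/ds$, the equations become
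\begin{equation}\label{eq:lin}
\dot\rho=-p,\qquad \dot p=\beta^2c^2\rho-\gamma,\qquad \dot\theta=c .
\end{equation}
Now set
\[
Z=\beta^2c^2\rho-\gamma+i\beta cp .
\]
Then $\ddot\rho=-\re Z$, and \eqref{eq:lin} gives $\dot Z=i\beta cZ$, that is,
\begin{equation}\label{eq:rot}
Z(s)=Z(0)\,e^{i\beta cs}.
\end{equation}
(The constant $Ze^{-i\beta\theta}$ is $\beta(I_1-iI_2)$ in the notation of \cite{S09}.) If $c\ne0$, the function $\rho(s)$ is periodic. If $c=0$, then $\theta$ is constant and $\ddot\rho=\gamma$, so the orbit is radial and tends to the north pole in both directions of time.

Fix any energy $h\in\R$. The level $H=h$ is given by
\begin{equation}\label{eq:energy}
p^2+\frac{c^2}{f^2}=2(h+\gamma\rho).
\end{equation}
It is a smooth manifold, since $\partial H/\partial c\neq0$ if $c\neq0$ and $\partial H/\partial\rho=-\gamma$ if $c=0$. Near the north pole it has coordinates $1/\rho$, $\theta$ and the polar angle of the vector $(c/f,p)$. As in \cite{M,S09}, we attach the torus $\N=\{1/\rho=0\}$ and call the resulting space $\M(h)$. The torus $\N$ is the \emph{singularity set}. We use only the fact that, for large $R$, the sets
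\[
\B(R)=\{x\in\M(h): \rho\ge R\}\cong[0,1/R]\times\N
\]
form a basis of compact neighborhoods of $\N$.

\section{The Map Across the Block}

We recall the terminology of \cite{E,M,S09}. Let $\B\subset\M(h)$ be a compact region whose boundary $\bb$ is a smooth surface disjoint from $\N$. A point of $\bb$ belongs to $\bb^+$ if its orbit is outside $\B$ for all small negative times, and to $\bb^-$ if its orbit is outside $\B$ for all small positive times.

\begin{definition}
The region $\B$ is an \emph{isolating block} if the points where the flow is tangent to $\bb$ form a smooth curve and are exactly the points of $\bb^+\cap\bb^-$. It \emph{isolates} $\N$ if $\N$ lies in its interior and no orbit in $\M(h)\setminus\N$ is entirely contained in $\B$.
\end{definition}

Let $\mathbf a^+$ consist of the points of $\bb^+$ whose forward orbit stays in $\B$. The \emph{map across the block}, $\Phi:\bb^+\setminus\mathbf a^+\to\bb^-$, sends a point to the place where its orbit first leaves $\B$.

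\begin{definition}
A block is \emph{trivializable} if $\Phi$ has a unique extension to a diffeomorphism $\bb^+\to\bb^-$. The set $\N$ is \emph{block regularizable} if it is isolated by some trivializable block.
\end{definition}

These notions involve only the oriented orbits, so we may work with \eqref{eq:lin}. Take any $R>0$ such that
\begin{equation}\label{eq:R}
R(\gamma R+2h)>\gamma K/\beta^4 .
\end{equation}
This inequality persists when $R$ is increased, and it implies $h+\gamma R>0$. From now on $\B=\B(R)$. Its boundary $\bb$ is the torus of points $(\theta,p,c)$ that satisfy \eqref{eq:energy} with $\rho=R$.

\begin{lemma}\label{lem:block}
The set $\B$ is an isolating block that isolates $\N$, with $\bb^+=\{p\le0\}$ and $\bb^-=\{p\ge0\}$. On $\bb$ we have
\begin{equation}\label{eq:Z}
Z=-\gamma\ \text{ if } c=0,\qquad Z>0\ \text{ if } p=0,\qquad Z\notin\R\ \text{ otherwise.}
\end{equation}
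\end{lemma}

\begin{proof}
At a point of $\B\setminus\N$ with $p=0$, the energy relation gives $c^2=2f^2(h+\gamma\rho)$. Hence, by \eqref{eq:rho} and \eqref{eq:R},
\[
-\ddot\rho=Z=\beta^2f^2\bigl(\gamma\rho^2+2h\rho-\gamma K/\beta^4\bigr)>0 .
\]
This proves the middle case of \eqref{eq:Z}, and the other two are clear from the definition of $Z$. It also shows that every critical point of $\rho(s)$ lying in $\B$ is a strict local maximum. Since $\dot\rho=-p$, the sets $\bb^\pm$ are as stated, and the tangencies are the two circles $\{p=0\}=\bb^+\cap\bb^-$. Finally, $\rho(s)$ is periodic or a convex parabola, so it attains a minimum on every orbit. That minimum cannot lie in $\B$.
\end{proof}

\begin{lemma}\label{lem:map}
We have $\mathbf a^+=\bb^+\cap\{c=0\}$. On the rest of $\bb^+$,
\begin{equation}\label{eq:map}
\Phi(\theta,p,c)=\Bigl(\theta-\frac2\beta\Arg Z,\,-p,\,c\Bigr),\qquad -\pi<\Arg Z<\pi .
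\end{equation}
\end{lemma}

\begin{proof}
If $c=0$ then $\dot\rho=-p>0$ initially and $\ddot\rho=\gamma$, so the orbit never leaves $\B$.

Let $c\ne0$. By \eqref{eq:Z} the principal argument $\alpha=\Arg Z\in(-\pi,\pi)$ of the initial value of $Z$ is defined. Moreover $\alpha c\le0$, because $\im Z=\beta cp$ and $p\le0$. Since $\re Z=\beta^2c^2\rho-\gamma$, the orbit is in $\B$ exactly when $\re Z(s)\ge\re Z(0)$. By \eqref{eq:rot} this means
\[
\cos(\alpha+\beta cs)\ge\cos\alpha .
\]
As $s$ increases from $0$, the angle $\alpha+\beta cs$ moves from $\alpha$ through $0$ to $-\alpha$. The inequality holds during this motion and fails immediately afterwards. At the exit, then, $Z$ has been conjugated, so $p$ has changed sign, and $\theta$ has changed by $cs=-2\alpha/\beta$.
\end{proof}

\section{Block Regularization of Collisions}

By \eqref{eq:Z}, the collision orbits enter $\B$ precisely where $Z$ lies on the branch cut of $\Arg$. Across the cut, the angle in \eqref{eq:map} jumps by $4\pi/\beta$. We first show that this jump is seen by every block, and that it obstructs even a continuous extension.

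\begin{theorem}\label{th:nec}
Let $\B_1$ be any isolating block that isolates $\N$. If the map $\Phi_1$ across $\B_1$ extends continuously to $\bb_1^+$, then $2/\beta$ is an integer.
\end{theorem}

\begin{proof}
Take $R$ so large that $\B$ lies in the interior of $\B_1$. Put $p_0=\sqrt{2(h+\gamma R)}$ and consider the points of $\bb$
\[
x_0=(0,-p_0,0),\qquad y_\pm=(\pm2\pi/\beta,\,p_0,\,0).
\]
If $x\in\bb^+$ tends to $x_0$ with $\pm c>0$, then $Z\to-\gamma$ with $\mp\im Z>0$. Hence $\Arg Z\to\mp\pi$, and $\Phi(x)\to y_\pm$ by \eqref{eq:map}.

For $x\in\bb$, let $P(x)$ and $F(x)$ be the first points of $\bb_1$ met by the past and by the future orbit of $x$, when they exist. The future of $x_0$ and the pasts of $y_\pm$ stay in $\B$, while no whole orbit stays in $\B_1$. So $P(x_0)$ and $F(y_\pm)$ exist. Each of these points is reached from the interior of $\B_1$. It is therefore not in $\bb_1^+\cap\bb_1^-$, and the flow crosses $\bb_1$ transversally there. By the implicit function theorem, $P$ is defined and continuous near $x_0$ with values in $\bb_1^+$, and $F$ is defined and continuous near $y_\pm$ with values in $\bb_1^-$.

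For $x$ near $x_0$ with $c\ne0$, the orbit enters $\B_1$ at $P(x)$, crosses $\B$ from $x$ to $\Phi(x)$, and first leaves $\B_1$ at $F(\Phi(x))$. Thus
\[
\Phi_1(P(x))=F(\Phi(x)).
\]
Let $x\to x_0$, once with $c>0$ and once with $c<0$. By hypothesis the left side has the same limit in both cases, so $F(y_+)=F(y_-)$. Since $\theta$ is constant on radial orbits, $2\pi/\beta\equiv-2\pi/\beta\pmod{2\pi}$, which says that $2/\beta$ is an integer.
\end{proof}

\begin{theorem}\label{th:suf}
If $\beta=2/m$ for a positive integer $m$, then $\B$ is trivializable, and the extended map is real analytic.
\end{theorem}

\begin{proof}
Using $e^{i\theta}$ in place of $\theta$, formula \eqref{eq:map} reads
\begin{equation}\label{eq:ext}
(e^{i\theta},p,c)\longmapsto\Bigl(e^{i\theta}\bigl(\overline Z/|Z|\bigr)^m,\,-p,\,c\Bigr).
\end{equation}
By \eqref{eq:Z}, $Z$ has no zeros on $\bb$, so \eqref{eq:ext} defines a real analytic map of the whole torus $\bb$ to itself. This map is its own inverse, because $Z$ does not depend on $\theta$ and is conjugated when $p$ changes sign. It exchanges $\bb^+$ and $\bb^-$, and so restricts to a diffeomorphism $\bb^+\to\bb^-$ that extends $\Phi$. The extension is unique because $\{c\ne0\}$ is dense in $\bb^+$.
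\end{proof}

Together with Lemma \ref{lem:block}, these two statements give the main result of \cite{S09}.

\begin{theorem}[Santoprete]\label{th:main}
For every energy $h$, the singularity set $\N$ at the north pole is block regularizable if and only if $\beta=2/m$ for a positive integer $m$.
\end{theorem}

The map across a block is unaffected by a change of time. Hence the same criterion decides when $\N$, viewed as an invariant set of McGehee's rescaled flow, is trivializable \cite[Theorems 3 and 4]{S09}. At $c=0$ the factor $(\overline Z/|Z|)^m$ in \eqref{eq:ext} equals $(-1)^m$. So a colliding particle returns along its own meridian if $m$ is even, and continues along the opposite meridian if $m$ is odd.

We turn to the south pole. By \eqref{eq:energy} we have $\rho\ge-h/\gamma$, so $\M(h)$ contains no point over this pole and there is no singular orbit to continue. A trivializable block around the southernmost part of $\M(h)$, as in \cite[Theorem 6]{S09}, comes from the same computation as before.

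\begin{theorem}
For every $\beta$ and $h$, and every $R'>-h/\gamma$ sufficiently close to $-h/\gamma$, the set $\D=\{x\in\M(h):\rho\le R'\}$ is a trivializable isolating block that contains no whole orbit. Thus the south pole is always block regularizable.
\end{theorem}

\begin{proof}
By \eqref{eq:energy}, $\D$ is a compact region bounded by a torus, and $c\to0$ uniformly on $\D$ as $R'\to-h/\gamma$. So we may assume that $\ddot\rho=-\re Z\ge\gamma/2$ on $\D$. Then every orbit in $\D$ leaves it in both directions of time. The entrance and exit sets are $\{p\ge0\}$ and $\{p\le0\}$, and their intersection is the set of tangencies. The argument of Lemma \ref{lem:map}, with $-Z$ in place of $Z$, shows that for $c\neq0$ the map across $\D$ is
\[
(\theta,p,c)\longmapsto\Bigl(\theta-\frac2\beta\Arg(-Z),\,-p,\,c\Bigr).
\]
This also holds for $c=0$, where $\theta$ is constant and $-Z=\gamma$. Since $\re(-Z)>0$, the formula defines a real analytic involution of the boundary torus, and it exchanges the entrance and exit sets.
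\end{proof}

\section{An Application to Orbifolds}

The surface is an orbifold of revolution when its tangent cone at each pole is the quotient of the Euclidean plane by a finite cyclic group of rotations. We obtain \cite[Theorem 7]{S09} at once.

\begin{theorem}
On a spherical orbifold of revolution with constant curvature, the singularity set $\N$ is block regularizable for every energy.
\end{theorem}

\begin{proof}
The total angle at the north pole is $\lim_{r\to0}2\pi f(r)/r=2\pi\beta$. If the group has order $n$, this angle is $2\pi/n$. Hence $\beta=2/(2n)$, and Theorem \ref{th:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} A. Albouy, L. Zhao, Darboux inversions of the Kepler problem, Regul. Chaotic Dyn. 27 (2022) 253--280.

\bibitem{BKM} Y. Brihaye, P. Kosi\'nski, P. Ma\'slanka, Dynamics on the cone: closed orbits and superintegrability, arXiv:1310.3081.

\bibitem{CRS} J. F. Cari\~nena, M. F. Ra\~nada, M. Santander, Central potentials on spaces of constant curvature: the Kepler problem on the two-dimensional sphere $S^2$ and the hyperbolic plane $H^2$, J. Math. Phys. 46 (2005), arXiv:math-ph/0504016.

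\bibitem{CE} C. Conley, R. Easton, Isolated invariant sets and isolating blocks, Trans. Amer. Math. Soc. 158 (1971) 35--61.

\bibitem{E} R. Easton, Regularization of vector fields by surgery, J. Differential Equations 10 (1971) 92--99.

\bibitem{GS} L. Garc\'ia-Guti\'errez, M. Santander, Levi-Civita regularization and geodesic flows for the `curved' Kepler problem, arXiv:0707.3810.

\bibitem{HS} S. Hu, M. Santoprete, Regularization of the Kepler problem on the sphere, arXiv:1206.1757.

\bibitem{M} R. McGehee, Double collisions for a classical particle system with nongravitational interactions, Comment. Math. Helv. 56 (1981) 524--557.

\bibitem{SS} A. Saha, C. Stoica, Block regularisation of the logarithm central force problem, arXiv:2302.12181.

\bibitem{S08} M. Santoprete, Gravitational and harmonic oscillator potentials on surfaces of revolution, J. Math. Phys. 49 (2008).

\bibitem{S09} M. Santoprete, Block regularization of the Kepler problem on surfaces of revolution with positive constant curvature, J. Differential Equations 247 (2009) 1043--1063, arXiv:0906.0174.

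\bibitem{St} C. Stoica, Classical scattering and block regularization for the homogeneous central field problem, Celestial Mech. Dynam. Astronom. 84 (2002) 223--229.

\end{thebibliography}

\end{document}
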